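\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title{Ultraproducts which are dual Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an ultraproduct of Banach spaces along a countably incomplete ultrafilter is isometric to a dual space only if it is reflexive. For ultrapowers of separable spaces along free ultrafilters on the integers, the same statement with ``isomorphic'' in place of ``isometric'' is shown to be equivalent to the negation of the continuum hypothesis.
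\end{abstract}
\maketitle

\section{Introduction and the Main Results}

An ultrapower $X_\cU$ of a Banach space $X$ has essentially the same finite-dimensional structure as $X$. However, taking ultrapowers seldom commutes with taking duals.

\begin{thm}[{see \cite{HM1} and \cite{St} or \cite[Sections 6 and 7]{He}}]
Let $X$ be a Banach space and let $\cU$ be a countably incomplete ultrafilter. The following assertions are equivalent.
\begin{itemize}
\item[(a)] The canonical embedding of $(X^*)_\cU$ into $(X_\cU)^*$ is onto.
\item[(b)] $X_\cU$ is reflexive.
\item[(c)] $X$ is superreflexive.
\end{itemize}
\end{thm}

Theorem 1.1 goes back to the work of Henson and Moore and of Stern in the 1970s. It says that the natural candidate for a predual of $(X^*)_\cU$ works only in the reflexive case. It does not exclude other preduals. \emph{Is every ultrapower which is a dual space reflexive?} We recall the affirmative answer being attributed, as a conjecture, to Jarchow, although we cannot point to a printed source.

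Some cases are known. Henson and Moore \cite{HM2} proved that an infinite-dimensional ultraproduct is never injective. It follows (see \cite[Theorem 3.4 and the proof of Proposition 3.3]{ACCGM}) that an ultraproduct containing $c_0$ is not complemented in its bidual, and so is not a dual space. The ultrapowers of $L_1[0,1]$ are not isometric to dual spaces, because their unit balls have no extreme points. Neither reason applies in general: $(\ell_1)_\cU$ is $1$-complemented in its bidual, and its unit ball has many extreme points. A general affirmative answer, under the continuum hypothesis (CH), was stated in \cite[Theorem 5]{W}. It is deduced there from the assertion that every non-reflexive ultrapower is isometric to $C(\beta\N\setminus\N)$, which fails for the abstract $L$-space $(\ell_1)_\cU$. In this paper, we answer the question in its isometric form (Theorem 1.2) and in its isomorphic form (Theorem 4.2).

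Our conventions are as follows. All ultrafilters are countably incomplete, and $(X_i)_\cU$ is the ultraproduct of Banach spaces $X_i$, $i\in I$, along an ultrafilter $\cU$ on $I$. A Banach space $X$ is regarded as a subspace of $X_\cU$ and of $X^{**}$. Its closed unit ball is $B_X$ and its density character is $\dens X$. We write $\cL(X,Y)$ for the space of bounded linear operators from $X$ to $Y$. Isometries are linear. The scalars are real; the complex case of Theorem 1.2 follows by passing to the underlying real spaces. A sequence $(e_n)$ is \emph{spreading} if
\[
\Bigl\|\sum_{j=1}^m a_je_{n_j}\Bigr\|=\Bigl\|\sum_{j=1}^m a_je_j\Bigr\|
\]
for all $n_1<\dots<n_m$ and all scalars $a_1,\dots,a_m$.

\begin{thm}
An ultraproduct of Banach spaces is isometric to a dual space if and only if it is reflexive. In particular, an ultrapower $X_\cU$ is isometric to a dual space if and only if $X$ is superreflexive.
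\end{thm}

Thus, in Theorem 1.1 (a), it is enough that $(X^*)_\cU$ and $(X_\cU)^*$ be isometric in any way. For another illustration, recall that, by the principle of local reflexivity, $X^{**}$ is isometric to a $1$-complemented subspace of an ultrapower of $X$ (see \cite{HM1} or \cite[Proposition 6.7]{He}). By Theorem 1.2, if $X$ is not reflexive, then $X^{**}$ is never isometric to a whole ultraproduct, whatever the factors are.

Theorem 1.2 is proved in Section 3. One half of the proof is our second main result, which is of an isomorphic nature.

\begin{thm}
Let $W$ be an ultraproduct of Banach spaces. If $W$ is complemented in $W^{**}$, then
\begin{itemize}
\item[$1^\circ$] every spreading sequence in $W$ is either weakly convergent or equivalent to the unit vector basis of $\ell_1$,
\item[$2^\circ$] either $W$ is reflexive or it contains an isomorphic copy of $L_1[0,1]$.
\end{itemize}
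\end{thm}

Theorem 1.3, also proved in Section 3, extends the result on $c_0$ mentioned above. The role of the summing basis of $c_0$ may now be played by any weakly Cauchy spreading sequence without a weak limit.

In Section 4, we apply Theorem 1.3 to the isomorphic problem. For every regular ultrafilter $\cU$, we determine the densities for which a non-superreflexive space $X$ can have $X_\cU$ isomorphic to a dual space. For instance, if $\cU$ is a free ultrafilter on $\N$, then \emph{a separable such $X$ exists if and only if {\rm CH} holds}, and in this case one may take $X=\ell_1$.

The proofs of Theorems 1.2 and 1.3 use only the countable saturation of ultraproducts. For Theorem 1.3, saturation allows us to insert new terms into a spreading family after we have seen how a projection from the bidual acts on the old ones. A nested choice of a similar kind occurs in the proof of the Henson--Moore theorem given in \cite{ACCGM}. For Theorem 1.2, we apply the Krein--Milman theorem to operators from $L_1$ into the space. Choquet's theory provides an extreme contraction which is not a Dunford--Pettis operator, whereas saturation splits every such contraction. The latter step is related to the known connection between extreme points in ultrapowers and strongly extreme points; see \cite{T} and \cite{GGR}. The set-theoretic input in Section 4 consists of theorems of Argyros \cite{A} and Haydon \cite{Ha}.

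\section{The Main Lemmas}

We shall use saturation in the following form, which resembles the principle of local reflexivity.

\begin{defn}
A Banach space $W$ is \emph{countably saturated} if for every free ultrafilter $\cV$ on $\N$ and every separable closed subspace $E$ of $W_\cV$ there exists an isometry $J$ from $E$ into $W$ such that $Jw=w$ for all $w\in E\cap W$.
\end{defn}

This is a quantifier-free form of the $\aleph_1$-saturation of model theory. The next lemma is well known (see, e.g., \cite{HI}); we include the diagonal argument for completeness.

\begin{lem}
Every ultraproduct $W=(X_i)_\cU$ is countably saturated.
\end{lem}

\begin{proof}
Let $\cV$ and $E$ be as in Definition 2.1. Choose a countable dense $\Q$-linear subspace $D=\{d_1,d_2,\dots\}$ of $E$ such that $D\cap W$ is dense in $E\cap W$. Extend a $\Q$-basis of $D\cap W$ to a $\Q$-basis of $D$. Represent each basis element $b$ by a bounded family $x_i^n(b)\in X_i$, $i\in I$, $n\in\N$, which does not depend on $n$ if $b\in W$. Extend the maps $x_i^n$ to $D$ by $\Q$-linearity. Then
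\[
\|d\|=\lim_{n,\cV}\lim_{i,\cU}\|x_i^n(d)\|,\quad d\in D.
\]
Hence there are integers $n_m$ and sets $I_1\supset I_2\supset\cdots$ in $\cU$, with empty intersection, such that
\[
\bigl|\|x_i^{n_m}(d_l)\|-\|d_l\|\bigr|<1/m,\quad i\in I_m,\ l\le m.
\]
Put $n(i)=n_m$ for $i\in I_m\setminus I_{m+1}$, and $n(i)=1$ for $i\notin I_1$. The map $Jd=(x_i^{n(i)}(d))_\cU$ is $\Q$-linear, preserves the norm, and is the identity on $D\cap W$. Its continuous extension to $E$ is as required.
\end{proof}

From now on, $\cV$ is a fixed free ultrafilter on $\N$. Our first main lemma concerns projections from the bidual.

\begin{lem}
Let $W$ be countably saturated and let $P$ be a bounded projection from $W^{**}$ onto $W$. Let $(e_n)$ be a spreading sequence in $W$ such that, for some $M>0$,
\begin{equation}\label{tail}
\Bigl|\sum_{j=p+1}^m a_j\Bigr|\le M\Bigl\|\sum_{j=1}^m a_je_j\Bigr\|
\end{equation}
whenever $0\le p<m$ and $a_1,\dots,a_m$ are scalars. Then, for all $k\in\N$,
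\[
\rho_k:=\max_{\theta_j=\pm1}\Bigl\|\sum_{j=1}^k\theta_j(e_{2j}-e_{2j-1})\Bigr\|\ge\frac{k}{2M\|P\|}.
\]
\end{lem}

\begin{proof}
(a) Call a family $(x_t)_{t\in L}$, indexed by a linearly ordered set $L$, a \emph{copy} if $\|\sum_j a_jx_{t_j}\|=\|\sum_j a_je_j\|$ for all $t_1<\dots<t_m$ and all scalars $a_j$.

We shall construct, for every $k\ge0$, the following objects. First, a countable linearly ordered set $L$, partitioned into sets $A_1,\dots,A_k,D$. Of any two of these sets, one lies entirely to the left of the other, and $D$ is order isomorphic to $\Q$. Second, a copy $(x_t)_{t\in L}$ in $W$, elements $u_1,\dots,u_k\in W^{**}$, signs $\theta_1,\dots,\theta_k$, and functionals $f_t\in MB_{W^*}$, $t\in D$, such that
\begin{itemize}
\item[$1^\circ$] $u_j$ is in the weak$^*$ closure of $\{x_s-x_r: r,s\in A_j,\ r<s\}$ for $j\le k$,
\item[$2^\circ$] for $s,t\in D$, we have $f_t(x_s)=0$ if $s\le t$, and $f_t(x_s)=1$ if $s>t$,
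\item[$3^\circ$] $\theta_jf_t(Pu_j)\ge1/2$ for $t\in D$ and $j\le k$.
\end{itemize}

This will prove the lemma. Indeed, if $r_j<s_j$ belong to $A_j$, then the mutual position of the sets $A_j$ gives $\|\sum_j\theta_j(x_{s_j}-x_{r_j})\|\le\rho_k$. By $1^\circ$, the element $u=\sum_j\theta_ju_j$ satisfies $\|u\|\le\rho_k$. By $3^\circ$, for any $t\in D$,
\[
k/2\le f_t(Pu)\le M\|P\|\rho_k.
\]

(b) Let $k=0$ and $L=D=\Q=\{q_1,q_2,\dots\}$. Choose maps $\pi_n:\Q\to\N$ such that $\pi_n$ is strictly increasing on $\{q_1,\dots,q_n\}$. The elements $y_q=(e_{\pi_n(q)})_\cV$, $q\in\Q$, form a copy in $W_\cV$. Applying Definition 2.1 to their closed span, we get a copy $(x_q)_{q\in\Q}$ in $W$. Functionals $f_t\in MB_{W^*}$ satisfying $2^\circ$ exist by \eqref{tail} and the Hahn--Banach theorem.

\medskip
(c) Assume that the objects have been constructed for some $k$. Choose $t_1<t_2<\cdots$ in $D$, let $x^{**}\in W^{**}$ be a weak$^*$ cluster point of $(x_{t_n})$, and put $v=Px^{**}$. Denote
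\[
D_n=\{t\in D:t_n<t<t_{n+1}\}.
\]

Suppose first that, for some $m$, the set $\{t\in D_m:f_t(v)\le1/2\}$ has a subset $D'$ which is order isomorphic to $\Q$. Put
\[
A_{k+1}=\{t_n:n>m\},\quad u_{k+1}=x^{**}-x_{t_{m+1}},\quad\theta_{k+1}=-1.
\]
For $t\in D'$, we have $f_t(Pu_{k+1})=f_t(v)-1\le-1/2$. We therefore obtain the objects for $k+1$ by restricting the copy to $A_1\cup\dots\cup A_{k+1}\cup D'$ and keeping the functionals $f_t$, $t\in D'$.

\medskip
(d) Suppose now that there is no such $m$. If $\Q$ is divided into two parts, then one of them contains a subset order isomorphic to $\Q$, because either the first part is dense or the second contains an interval. Hence there are strictly increasing maps
\[
\varphi_n:\Q\to\{t\in D_n:f_t(v)>1/2\},\quad n\in\N.
\]
This time, put
\[
A_{k+1}=\{t_n:n\in\N\},\quad u_{k+1}=x^{**}-x_{t_1},\quad\theta_{k+1}=1.
\]
Let $L'$ be obtained from $L$ by replacing $D$ with $A_{k+1}$ followed by a new ordered set $D'$, which we identify with $\Q$. For $q\in D'$, define $y_q\in W_\cV$ and $g_q\in MB_{(W_\cV)^*}$ by
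\[
y_q=(x_{\varphi_n(q)})_\cV,\qquad g_q\bigl((w_n)_\cV\bigr)=\lim_{n,\cV}f_{\varphi_n(q)}(w_n).
\]

Denote $A=A_1\cup\dots\cup A_{k+1}$. The map $L'\to L$ which is the identity on $A$ and equals $\varphi_n$ on $D'$ is strictly increasing on any given finite set, once $n$ is large enough. Therefore the elements $x_t$, $t\in A$, and $y_q$, $q\in D'$, form a copy in $W_\cV$ indexed by $L'$. By $2^\circ$, we have $g_q(y_r)=0$ if $r\le q$, and $g_q(y_r)=1$ if $r>q$. By $3^\circ$, we have $\theta_jg_q(Pu_j)\ge1/2$ for $j\le k$. Since $f_{\varphi_n(q)}(x_{t_1})=0$, also
\[
g_q(Pu_{k+1})=\lim_{n,\cV}f_{\varphi_n(q)}(v)\ge1/2.
\]

Let $E\subset W_\cV$ be the closed span of this copy and of $Pu_1,\dots,Pu_{k+1}$, and let $J:E\to W$ be given by Definition 2.1. For $q\in D'$, put $x_q=Jy_q$, and let $f_q\in W^*$ be a norm-preserving extension of the functional $g_qJ^{-1}$ on $J(E)$. Since $J$ fixes all $x_t$, $t\in A$, and all $Pu_j$, the family $(x_t)_{t\in L'}$ is a copy in $W$, and $1^\circ$--$3^\circ$ hold for $k+1$.
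\end{proof}

The other two main lemmas concern operators on $L_1(\mu)$, where $\mu$ is a probability measure. An operator $T\in\cL(L_1(\mu),W)$ is \emph{Dunford--Pettis} precisely when $T(B_{L_\infty(\mu)})$ is relatively compact (see \cite{B}); we take this as the definition. An \emph{extreme contraction} is an extreme point of the unit ball of the space of operators in question.

For a Banach space $Z$, there are canonical isometric identifications
\begin{equation}\label{dual}
\cL(L_1(\mu),Z^*)=\bigl(L_1(\mu)\widehat\otimes_\pi Z\bigr)^*=\cL(Z,L_\infty(\mu)).
\end{equation}
Here $T$ corresponds to $R$ when $(Tf)(z)=\int f\,Rz\,d\mu$. The restriction of $T$ to $L_\infty(\mu)$ is the adjoint of $R$, regarded as an operator into $L_1(\mu)$. So, by Schauder's theorem, $T$ is Dunford--Pettis if and only if $R(B_Z)$ is relatively compact in $L_1(\mu)$.

\begin{lem}
Let $Z$ be a Banach space. Assume that some operator from $L_1[0,1]$ to $Z^*$ is not Dunford--Pettis. Then there exist a probability measure $\nu$, with $L_1(\nu)$ separable, and an extreme contraction in $\cL(L_1(\nu),Z^*)$ which is not Dunford--Pettis.
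\end{lem}

\begin{proof}
(a) By the assumption, there are a contraction $R:Z\to L_\infty[0,1]$, a sequence $(z_n)\subset B_Z$, and $\delta>0$ such that $\|Rz_n-Rz_m\|_{L_1}\ge\delta$ for $n\ne m$. Let $Z_0$ be the closed span of $(z_n)$. In its weak$^*$ topology, $K=B_{Z_0^*}$ is a metrizable compact convex set.

Recall that every contraction $Q:Z_0\to L_\infty(\Omega,\mu)$ is represented by a measurable map $\varphi:\Omega\to K$, in the sense that, for each $z\in Z_0$,
\[
(Qz)(\omega)=\varphi(\omega)(z)\quad\text{for almost all }\omega.
\]
(Choose representatives of $Qz$ for $z$ in a countable dense $\Q$-linear subspace, and discard one null set.)

Let $\varphi:[0,1]\to K$ represent $R|_{Z_0}$, and let $\nu_0$ be its distribution. By Choquet's theory (see \cite[Sections 4 and 10]{P}), there is a Borel probability measure $\nu$ on $K$, concentrated on the extreme points of $K$, such that $\int\psi\,d\nu\ge\int\psi\,d\nu_0$ for all continuous convex functions $\psi$ on $K$. The space $L_1(\nu)$ is separable. Define a contraction $R_0:Z_0\to L_\infty(\nu)$ by $(R_0z)(z^*)=z^*(z)$, $z^*\in K$. Since $z^*\mapsto|z^*(z_n-z_m)|$ is continuous and convex,
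\begin{equation}\label{sep}
\|R_0z_n-R_0z_m\|_{L_1(\nu)}\ge\|Rz_n-Rz_m\|_{L_1}\ge\delta,\quad n\ne m.
\end{equation}

(b) The contraction $R_0$ is extreme. Indeed, let $R_0=(R_1+R_2)/2$, where $R_1$ and $R_2$ are contractions, represented by $\varphi_1,\varphi_2:K\to K$. Since $Z_0$ is separable, $z^*=(\varphi_1(z^*)+\varphi_2(z^*))/2$ for $\nu$-almost all $z^*$. Almost all $z^*$ are extreme points of $K$. Hence $\varphi_1=\varphi_2$ almost everywhere, and $R_1=R_2$.

\medskip
(c) Consider the convex set
\[
\mathcal C=\{Q\in\cL(Z,L_\infty(\nu)):\|Q\|\le1,\ Q|_{Z_0}=R_0\}.
\]
It is non-empty, because $L_\infty(\nu)$ is $1$-injective. It is weak$^*$ compact for the duality \eqref{dual}. By (b), it is a face of the unit ball of $\cL(Z,L_\infty(\nu))$. The Krein--Milman theorem gives an extreme point $Q$ of $\mathcal C$, which is then an extreme contraction. By \eqref{sep}, $Q(B_Z)$ is not relatively compact in $L_1(\nu)$. The operator corresponding to $Q$ under \eqref{dual} is the required one.
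\end{proof}

\begin{lem}
Let $W$ be countably saturated and let $\nu$ be a probability measure with $L_1(\nu)$ separable. Then every extreme contraction in $\cL(L_1(\nu),W)$ is Dunford--Pettis.
\end{lem}

\begin{proof}
Let $T$ be a contraction which is not Dunford--Pettis. There are $\delta>0$ and $g_n\in B_{L_\infty(\nu)}$ such that $\|Tg_n-Tg_m\|\ge2\delta$ for $n\ne m$. Passing to a subsequence, we may assume that $(g_n)$ is weak$^*$ convergent. Then the functions $h_n=(g_{n+1}-g_n)/2$ satisfy $|h_n|\le1$ and $\|Th_n\|\ge\delta$, and $h_n\to0$ weak$^*$.

Define $S:L_1(\nu)\to W_\cV$ by $Sf=(T(h_nf))_\cV$. Then $\|S1\|\ge\delta$ and, for all $f\in L_1(\nu)$,
\[
\|Tf\pm Sf\|=\lim_{n,\cV}\bigl\|T\bigl((1\pm h_n)f\bigr)\bigr\|\le\lim_n\int(1\pm h_n)|f|\,d\nu=\|f\|.
\]
The ranges of $T$ and $S$ span a separable closed subspace $E$ of $W_\cV$. Let $J:E\to W$ be given by Definition 2.1. Since $JT=T$, we get $\|T\pm JS\|\le1$, whereas $JS\ne0$. Thus $T$ is not extreme.
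\end{proof}

\section{Proofs of Theorems 1.3 and 1.2}

We prove both theorems for arbitrary countably saturated spaces. In view of Lemma 2.2, Theorem 1.3 is contained in the following result.

\begin{thm}
Let $W$ be a countably saturated Banach space which is complemented in $W^{**}$. Then assertions $1^\circ$ and $2^\circ$ of Theorem {\rm 1.3} hold.
\end{thm}

\begin{proof}
(a) Let $P$ be a bounded projection from $W^{**}$ onto $W$. Suppose that a spreading sequence $(e_n)$ in $W$ is neither weakly convergent nor equivalent to the unit vector basis of $\ell_1$. Being equivalent to all its subsequences, it is weakly Cauchy by Rosenthal's $\ell_1$-theorem \cite{R}. Its weak$^*$ limit $e^{**}\in W^{**}$ is at a distance $d>0$ from $W$. If $0\le p<m$, then
\[
\Bigl\|\sum_{j=1}^m a_je_j\Bigr\|=\Bigl\|\sum_{j=1}^p a_je_j+\sum_{j=p+1}^m a_je_{j+n}\Bigr\|
\]
for all $n$. Letting $n\to\infty$ and using the weak$^*$ lower semicontinuity of the norm, we obtain
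\[
\Bigl\|\sum_{j=1}^m a_je_j\Bigr\|\ge\Bigl\|\sum_{j=1}^p a_je_j+\Bigl(\sum_{j=p+1}^m a_j\Bigr)e^{**}\Bigr\|\ge d\,\Bigl|\sum_{j=p+1}^m a_j\Bigr|.
\]
So \eqref{tail} holds with $M=1/d$.

The sequence $b_j=e_{2j}-e_{2j-1}$ is spreading and weakly null. Fix $\eps$ with $0<\eps<(2M\|P\|)^{-1}$. By Mazur's theorem, some convex combination $\sum_{i=1}^m c_ib_i$ has norm less than $\eps$. Adding $k$ of its shifts, we see that
\[
\Bigl\|\sum_{i=1}^m c_i(b_i+\dots+b_{i+k-1})\Bigr\|\le k\eps.
\]
Each sum in parentheses is within $2m\|b_1\|$ of $b_1+\dots+b_k$. Hence
\[
\|b_1+\dots+b_k\|\le k\eps+2m\|b_1\|,\quad k\in\N.
\]
Since $(b_j)$ is spreading, we may apply this estimate separately to the terms with $\theta_j=1$ and to those with $\theta_j=-1$. This gives $\rho_k\le k\eps+4m\|b_1\|$, contradicting Lemma 2.3 for large $k$. Assertion $1^\circ$ is proved.

\medskip
(b) Let $W$ be non-reflexive. By a theorem of James \cite{J1}, there are $w_n\in B_W$ and $f_n\in B_{W^*}$ such that $f_m(w_n)=1/2$ if $m\le n$, and $f_m(w_n)=0$ if $m>n$. By the Brunel--Sucheston theorem \cite{BS}, after passing to a subsequence of the pairs $(w_n,f_n)$, we may assume that, for all scalars $a_1,\dots,a_m$, the norms $\|\sum_{j=1}^m a_jw_{n_j}\|$ have a limit as $n_1\to\infty$, $n_1<\dots<n_m$. Then
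\[
y_j=(w_{n+j})_{n,\cV},\quad j\in\N,
\]
is a spreading sequence in $W_\cV$. The functionals $(f_{n+p+1})_{n,\cV}$ show that it satisfies \eqref{tail} with $M=2$. By saturation, $W$ contains a spreading sequence $(e_j)$ with the same property. For every $p$, the convex hulls of $\{e_j:j\le p\}$ and $\{e_j:j>p\}$ are then at a distance at least $1/2$ from each other. By Mazur's theorem, $(e_j)$ is not weakly convergent. By (a), it is equivalent to the unit vector basis of $\ell_1$.

Let $\mathbb E_n$ be the conditional expectation on $L_1[0,1]$ with respect to the dyadic intervals of length $2^{-n}$. Its range is isometric to $\ell_1^{2^n}$. Therefore there are $c>0$ and operators $T_n:L_1[0,1]\to W$ such that
\[
c\|\mathbb E_nf\|\le\|T_nf\|\le\|\mathbb E_nf\|,\quad f\in L_1[0,1].
\]
Hence $f\mapsto(T_nf)_\cV$ is an isomorphic embedding of $L_1[0,1]$ into $W_\cV$. Its range is separable, and so embeds into $W$. This proves $2^\circ$.
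\end{proof}

Reflexive spaces are dual spaces. Thus Theorem 1.2 follows from Lemma 2.2, Theorem 1.1, and the next theorem.

\begin{thm}
Every countably saturated dual Banach space is reflexive.
\end{thm}

\begin{proof}
Suppose that $W=Z^*$ is countably saturated and not reflexive. As a dual space, $W$ is complemented in $W^{**}$. By Theorem 3.1, there is an isomorphic embedding of $L_1[0,1]$ into $Z^*$. It is not Dunford--Pettis, because it maps the Rademacher functions to a separated sequence. Lemma 2.4 now gives an extreme contraction from a separable $L_1(\nu)$ to $W$ which is not Dunford--Pettis. This contradicts Lemma 2.5.
\end{proof}

\section{Applications to the Isomorphic Problem}

A space which is isomorphic to a complemented subspace of a dual space is complemented in its bidual. So Theorem 1.3 already settles the isomorphic problem for many spaces. Recall that $X$ is \emph{$B$-convex} if it does not contain the spaces $\ell_1^n$ uniformly or, equivalently, if $X_\cU$ does not contain $\ell_1$ \cite{HM1}. Non-reflexive $B$-convex spaces were first constructed by James \cite{J2}. We denote by $\mathcal J$ the quasi-reflexive James space, consisting of those $x\in c_0$ for which
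\[
\|x\|=\sup_{p_1<\dots<p_m}\Bigl(\sum_{i=1}^{m-1}|x(p_{i+1})-x(p_i)|^2\Bigr)^{1/2}<\infty.
\]

\begin{cor}
Let $X$ be $B$-convex and not superreflexive, or let $X$ be $\mathcal J$ or $\mathcal J^*$. Then no ultrapower of $X$ is isomorphic to a complemented subspace of a dual space.
\end{cor}

\begin{proof}
In the first case, $X_\cU$ is not reflexive and does not contain $\ell_1$, so it fails $2^\circ$ of Theorem 1.3. The indicator functions of $\{1,\dots,n\}$ in $\mathcal J$, and the coordinate functionals in $\mathcal J^*$, form spreading sequences which do not converge weakly. They are not equivalent to the unit vector basis of $\ell_1$, since $\mathcal J^*$ and $\mathcal J^{**}$ are separable. So $1^\circ$ fails in the remaining cases.
\end{proof}

For general spaces, the answer depends on cardinal arithmetic. An ultrafilter $\cU$ on a set $I$ of infinite cardinality $\lambda$ is \emph{regular} if there are sets $I_\alpha\in\cU$, $\alpha<\lambda$, such that
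\[
F_i=\{\alpha<\lambda:i\in I_\alpha\}
\]
is finite for every $i\in I$. Every free ultrafilter on $\N$ is regular.

\begin{thm}
Let $\kappa$ and $\lambda$ be infinite cardinals and let $\cU$ be a regular ultrafilter on a set of cardinality $\lambda$. The following assertions are equivalent.
\begin{itemize}
\item[(a)] There is a non-superreflexive Banach space $X$ with $\dens X\le\kappa$ such that $X_\cU$ is isomorphic to a dual space.
\item[(b)] $\ell_1(\kappa)_\cU$ is isomorphic to a dual space.
\item[(c)] $2^\lambda=\aleph_1$ or $\kappa^\lambda\ge2^{2^\lambda}$.
\end{itemize}
\end{thm}

For the proof, denote
\[
\tau=2^\lambda,\quad\fm=\kappa^\lambda,\quad G=L_1(\{-1,1\}^\tau),\quad H=\ell_1(\fm,G).
\]
Here powers of $\{-1,1\}$ carry their Haar probability measures, and $\ell_1(\fm,G)$ is the $\ell_1$-sum of $\fm$ copies of $G$. Note that $\tau\le\fm$. We rely on the following two theorems.
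\begin{itemize}
\item[(A)] (Argyros \cite{A}.) \emph{If $\tau\ge\aleph_2$ and $L_1(\{-1,1\}^\tau)$ embeds isomorphically into $Z^*$, then $\ell_1(\tau)$ embeds isomorphically into $Z$.}
\item[(H)] (Haydon \cite{Ha}.) \emph{Under {\rm CH}, there is a compact space $K$ which carries a homogeneous Radon probability measure of Maharam type $\aleph_1$ and satisfies $\dens C(K)^*=\aleph_1$.}
\end{itemize}
In Haydon's example, $C(K)^*$ is isometric to the $\ell_1$-sum of $L_1([0,1]^{\omega_1})$, $\ell_1(\omega_1)$, and $\aleph_1$ copies of $L_1[0,1]$.

We also need two auxiliary results, obtained by standard methods. For abstract $L$-spaces and Maharam's theorem, we refer to \cite{L}. Recall that an ultraproduct of abstract $L$-spaces is again an abstract $L$-space (see \cite{He}).

\begin{lem}
There are positive integers $N_i$, $i\in I$, such that $G$ is lattice isometric to a sublattice of $(\ell_1^{N_i})_\cU$. Moreover, $H$ is lattice isometric to a sublattice of $\ell_1(\kappa)_\cU$.
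\end{lem}

\begin{proof}
Let $\Gamma=\{0,1\}^\lambda$ and $\Gamma_i=\{0,1\}^{F_i}$. We identify $G$ with $L_1(\{-1,1\}^\Gamma)$. The set $\Gamma_i$ is finite, so $G_i=L_1(\{-1,1\}^{\Gamma_i})$ is lattice isometric to some $\ell_1^{N_i}$. Define $\pi_i:\{-1,1\}^{\Gamma_i}\to\{-1,1\}^\Gamma$ by
\[
\pi_i(\omega)(\xi)=\omega(\xi|_{F_i}),\quad\xi\in\Gamma.
\]
Let $f$ be a function on $\{-1,1\}^\Gamma$ depending only on finitely many distinct coordinates $\xi_1,\dots,\xi_m$. These coordinates have distinct restrictions to some finite set $F\subset\lambda$. For $i\in\bigcap_{\alpha\in F}I_\alpha$, they have distinct restrictions to $F_i$, and hence $\|f\circ\pi_i\|_{G_i}=\|f\|_G$. Also $\|f\circ\pi_i\|_{G_i}\le\|f\|_\infty$ for all $i$. Thus $f\mapsto(f\circ\pi_i)_\cU$ is a lattice isometry from a dense sublattice of $G$ into $(G_i)_\cU$, and it extends to $G$.

The set $\kappa^{F_i}$ of functions from $F_i$ to $\kappa$ has cardinality at most $\kappa$. So we may regard $\ell_1(\kappa^{F_i},G_i)$ as a sublattice of $\ell_1(\kappa)$. For each function $\zeta:\lambda\to\kappa$, take the ultraproduct of the summands with indices $\zeta|_{F_i}$. This gives $\fm$ sublattices of $\ell_1(\kappa)_\cU$, each lattice isometric to $(G_i)_\cU$. They are pairwise disjoint, because $\zeta(\alpha)\ne\zeta'(\alpha)$ implies that $\zeta|_{F_i}\ne\zeta'|_{F_i}$ for all $i\in I_\alpha$. Hence they span an $\ell_1$-sum, which contains $H$.
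\end{proof}

\begin{lem}
An abstract $L$-space $Y$ is isomorphic to $H$ provided that
\begin{itemize}
\item[$1^\circ$] $\dens Y\le\fm$,
\item[$2^\circ$] every principal band of $Y$ has density character at most $\tau$,
\item[$3^\circ$] $H$ is lattice isometric to a sublattice of $Y$.
\end{itemize}
\end{lem}

\begin{proof}
By $1^\circ$ and Kakutani's representation theorem, $Y$ is the $\ell_1$-sum of at most $\fm$ principal bands, each of the form $L_1(\mu)$ for a probability measure $\mu$. By $2^\circ$ and Maharam's theorem, each of them is lattice isometric to a sublattice of $G$. So $Y$ is lattice isometric to a sublattice of $H$. Closed sublattices of abstract $L$-spaces are complemented. Together with $3^\circ$, this shows that each of $Y$ and $H$ is isomorphic to a complemented subspace of the other. Since $H$ is isometric to $\ell_1(\N,H)$, Pe{\l}czy\'nski's decomposition method applies.
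\end{proof}

\begin{proof}[Proof of Theorem {\rm 4.2}]
The implication (b)$\Rightarrow$(a) is obvious.

\medskip
(a)$\Rightarrow$(c). Let $X_\cU$ be isomorphic to $Z^*$. By Theorems 1.1 and 1.3, $X_\cU$ contains $\ell_1$, so $X$ contains the spaces $\ell_1^n$ uniformly. Therefore the space $(\ell_1^{N_i})_\cU$ from Lemma 4.3 embeds into $X_\cU$, and $G$ embeds into $Z^*$. If $\tau\ne\aleph_1$, then $\tau\ge\aleph_2$, and $Z$ contains $\ell_1(\tau)$ by (A). In this case, $Z^*$ maps onto $\ell_\infty(\tau)$. Comparing cardinalities, we get
\[
2^\tau\le|Z^*|=|X_\cU|\le(\kappa^{\aleph_0})^\lambda=\kappa^\lambda.
\]

(c)$\Rightarrow$(b). First, Lemma 4.4 applies to $\ell_1(\kappa)_\cU$. Indeed, this space has cardinality at most $\fm$, and it satisfies $3^\circ$ by Lemma 4.3. If $x=(x_i)_\cU$ and $S_i$ is the support of $x_i$, then $x$ belongs to the band $(\ell_1(S_i))_\cU$. The sets $S_i$ are countable, so this band has cardinality at most $(2^{\aleph_0})^\lambda=\tau$. Hence $\ell_1(\kappa)_\cU$ is isomorphic to $H$.

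Next, there is a compact space $K$ such that $C(K)^*$ satisfies $1^\circ$ and $2^\circ$ of Lemma 4.4 and has a band which is lattice isometric to $G$. If $\tau=\aleph_1$, then CH holds, and $K$ is given by (H) and Maharam's theorem. If $\fm\ge2^\tau$, take $K=\{-1,1\}^\tau$. Then $\dens C(K)=\tau$. Therefore $|C(K)^*|\le2^\tau\le\fm$, and $\dens L_1(\mu)\le\tau$ for every Radon probability measure $\mu$ on $K$. The band generated by the Haar measure is $G$.

In both cases, the dual space
\[
c_0(\fm,C(K))^*=\ell_1(\fm,C(K)^*)
\]
satisfies $1^\circ$--$3^\circ$ of Lemma 4.4; for $2^\circ$, note that each of its elements has only countably many non-zero coordinates. So it is isomorphic to $H$, and hence to $\ell_1(\kappa)_\cU$.
\end{proof}

For separable spaces, we have $\kappa^\lambda=2^\lambda$, and the second alternative in (c) cannot occur. This gives the result announced in the Introduction.

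\begin{cor}
Let $\cU$ be a free ultrafilter on $\N$. The following assertions are equivalent.
\begin{itemize}
\item[(a)] {\rm CH} fails.
\item[(b)] $(\ell_1)_\cU$ is not isomorphic to a dual space.
\item[(c)] A separable Banach space $X$ is superreflexive whenever $X_\cU$ is isomorphic to a dual space.
\end{itemize}
If $\cU$ is instead a regular ultrafilter on an uncountable set, then {\rm (b)} and {\rm (c)} hold without additional set-theoretic assumptions.
\end{cor}

Theorem 4.2 does not cover non-regular ultrafilters. We also do not know whether Theorem 1.2 has a quantitative form. Is there a constant $c>1$ such that the Banach--Mazur distance between a non-reflexive ultraproduct and a dual space is always at least $c$? In any case, the distance can be finite, regardless of CH. This follows by combining Theorem 1.2 with Theorem 4.2 for $\lambda=\aleph_0$ and $\kappa=2^{2^{\aleph_0}}$.

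\begin{cor}
Let $\cU$ be a free ultrafilter on $\N$ and let $\kappa=2^{2^{\aleph_0}}$. Then $\ell_1(\kappa)_\cU$ is isomorphic to a dual space. However, if $X$ is any Banach space isomorphic to $\ell_1(\kappa)$, then $X_\cU$ is not isometric to a dual space.
\end{cor}

\end{document}
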